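\documentclass[reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ev}{\mathrm{even}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Surjectivity of convolution operators: a short proof]
{A short proof of the surjectivity criterion for convolution operators on harmonic $NA$ groups}
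\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Math Subject Classification} 43A85, 43A90, 22E30}

\begin{abstract}
Papageorgiou showed that, on a harmonic $NA$ group, right convolution with a radial distribution of compact support is surjective on smooth $\fv$-radial functions exactly when its spherical transform is slowly decreasing. We give a short proof in which Fourier analysis on the group is applied to radial objects only. The main step is a support theorem, obtained by moving the zeros of the spherical transform to the real axis and then deleting them. The proof shows that the same criterion holds on the space of all smooth functions. In particular, averages over spheres are surjective on that space.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Given a compactly supported distribution $\mu$, one would like to know whether the equation $f*\mu=g$ has a smooth solution for each smooth $g$, that is, whether the operator
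$$c_\mu: f\mapsto f*\mu$$
is surjective on smooth functions. In Euclidean space, Ehrenpreis found that this is decided by a lower bound on the Fourier transform $\cF\mu$. We shall need his result on the real line only.

\begin{definition}\label{def:slow}
An entire function $h$ is \emph{slowly decreasing} if, for some $A,B,C,D>0$ and every $\xi\in\R$,
$$\sup\{|h(\zeta)|:\ \zeta\in\CC,\ |\zeta-\xi|\le A\log(2+|\xi|)\}\ge B\,(C+|\xi|)^{-D}.$$
\end{definition}

\begin{theorem}[{\cite[Section 2]{Ehr60}}]\label{thm:Ehr}
For $\Lambda\in\cE'(\R)$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\cF\Lambda$ is slowly decreasing;
\item[(b)] $\cE(\R)*\Lambda=\cE(\R)$;
\item[(c)] $\cD'(\R)*\Lambda=\cD'(\R)$.
\end{itemize}
\end{theorem}

The equivalence of (a) and (b) was carried over to noncompact symmetric spaces in \cite{CGK17,GWK21}, with the spherical transform $\widetilde\mu$ in the role of $\cF\mu$. Papageorgiou \cite{Pap24} then treated harmonic $NA$ groups, most of which are not symmetric. Her proof follows \cite{CGK17} in describing the range of the transpose of $c_\mu$ by means of the Helgason--Fourier transform. It starts from Camporesi's Paley--Wiener theorem \cite{Cam16}, extends it to distributions through estimates on the derivatives of the Poisson kernel, and uses the Radon transform to see that the range is closed. Since Camporesi's theorem concerns $\fv$-radial functions, surjectivity is obtained on the space $\cE^{\fv}(NA)$ of smooth functions of this kind.

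We show that no description of this range is needed, and we prove the following.

\begin{theorem}\label{thm:main}
For a radial distribution $\mu\in\cE'(NA)$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\widetilde\mu$ is slowly decreasing;
\item[(ii)] $c_\mu$ maps $\cE(NA)$ onto $\cE(NA)$;
\item[(iii)] $c_\mu$ maps $\cE^{\fv}(NA)$ onto $\cE^{\fv}(NA)$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (iii) is the main theorem of \cite{Pap24}, where it is also shown that (ii) implies (i). That (i) implies (ii) appears to be new for nonsymmetric $NA$.

Let us describe the argument. Its one new ingredient is Theorem \ref{thm:supp}: if $T\in\cE'(NA)$, $\mu\ne0$, and $T*\mu$ is supported in a ball, then $T$ is supported in the same ball. Inserting or deleting a pair of zeros $\pm\lambda$ of $\widetilde\mu$ amounts to applying or cancelling an elliptic operator, and neither operation lets the support of $T*\mu$ leave the ball. By such steps and two passages to the limit we turn $\widetilde\mu$ into the constant $1$, that is, $\mu$ into the Dirac mass. Apart from Theorem \ref{thm:Ehr} and textbook analysis, we use only the standard facts on radial functions recalled in Section \ref{sec:prelim}. In particular, no result of \cite{Cam16,CGK17,GWK21,Pap24} is used.

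Several of the ideas are classical. Deducing global solvability from a fundamental solution and a support theorem is the method of Malgrange \cite{Mal55}. It was applied to differential operators by Helgason \cite{Hel64,Hel73} on symmetric spaces and by Brammen \cite{Bra24} on harmonic manifolds, and both obtain the fundamental solution through the Abel transform, as we do. For balls in $\R^n$, Theorem \ref{thm:supp} follows from the Titchmarsh--Lions theorem of supports; see \cite{AK09,NS10} for related results on Euclidean and symmetric spaces. Dividing out zeros of a Fourier transform is a basic tool in the theory of mean periodic functions \cite{Sch47} and of differentiation-invariant subspaces \cite{AK08}. Rotating the zeros of a canonical product onto a ray is familiar from minimum modulus theorems \cite[Chapter 3]{Boa54}.

Section \ref{sec:prelim} collects the background, and Section \ref{sec:supp} contains the support theorem. We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Section \ref{sec:suff} and (iii)$\Rightarrow$(i) in Section \ref{sec:nec}. Section \ref{sec:mean} is an application to averages over spheres.

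As usual, $\cE$ and $\cD$ stand for smooth functions and test functions, and $\cE'$ and $\cD'$ for their duals. The pairing $\langle\cdot,\cdot\rangle$ between distributions and functions is bilinear.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{ADY96,DR92,Rou03} for the structure of harmonic $NA$ groups. Let $\fv\oplus\fz$ be a Lie algebra of Heisenberg type with center $\fz$. Thus the skew-symmetric maps $J_Z$ on $\fv$ given by $\langle J_ZX,X'\rangle=\langle Z,[X,X']\rangle$ satisfy $J_Z^2=-|Z|^2I$ for $Z\in\fz$. The group $NA$ is $\fv\times\fz\times\R_+$ with the product
\begin{equation}\label{eq:law}
(X,Z,a)(X',Z',a')=\bigl(X+a^{1/2}X',\ Z+aZ'+\tfrac12a^{1/2}[X,X'],\ aa'\bigr).
\end{equation}
Write $e$ for its identity, $n$ for its dimension, and $Q=\frac12\dim\fv+\dim\fz$. The canonical left-invariant metric is real analytic. Its volume is the left Haar measure $a^{-Q-1}dX\,dZ\,da$, by which we identify functions with distributions, and the distance from $(X,Z,a)$ to $e$ depends only on $|X|$, $|Z|$ and $a$. Normal coordinates at $e$ are global, so closed balls have connected complement. In these coordinates the volume density depends only on the radius.

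Let $R$ denote averaging over the geodesic spheres centered at $e$, that is, averaging over $O(n)$ in normal coordinates. It is a continuous symmetric projection on $\cE(NA)$ and on $\cD(NA)$, and so it acts on distributions. A function or distribution is \emph{radial} if it is fixed by $R$, and a superscript $\#$ indicates a subspace of radial elements. Applying $R$ to a smooth approximation, we see that radial distributions are limits of smooth radial functions.

Convolution is defined by $\langle T*S,\psi\rangle=\langle T\otimes S,\psi(xy)\rangle$, and it is associative when at most one factor has noncompact support. For functions it reads $(f*g)(x)=\int f(xy)g(y^{-1})\,dy$. Radial functions are invariant under inversion. Hence, for a radial distribution $\sigma$, a smooth function $f$ and a distribution $T$,
\begin{equation}\label{eq:conv}
(f*\sigma)(x)=\langle\sigma,f(x\,\cdot)\rangle,\qquad \langle T*\sigma,f\rangle=\langle T,f*\sigma\rangle,
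\end{equation}
provided that in each formula at most one of the objects has noncompact support.

\subsection{$\fv$-radial functions}
Let $U\in O(\fv)$ act on $NA$ by $U(X,Z,a)=(UX,Z,a)$. A function is \emph{$\fv$-radial} if it is invariant under this action. Each $U$ preserves the Haar measure and the distance to $e$. It therefore fixes all radial functions, and by approximation all radial distributions. The average $\pi f=\int_{O(\fv)}f\circ U\,dU$ is a symmetric projection of $\cE(NA)$ onto $\cE^{\fv}(NA)$ which preserves $\cD(NA)$. The next lemma is a form of the averaging property of $\pi$ found in \cite{DR92}; we include a direct proof.

\begin{lemma}\label{lem:pi}
If $\mu\in\cE'(NA)^\#$, then $c_\mu$ preserves $\cE^{\fv}(NA)$ and commutes with $\pi$.
\end{lemma}

\begin{proof}
Let $x_1=(X_1,Z,a)$ and $x_2=(X_2,Z,a)$ with $|X_1|=|X_2|$, and let $u_1,\dots,u_k$ be an orthonormal basis of $\fz$. For $i=1,2$, the vectors $X_i,J_{u_1}X_i,\dots,J_{u_k}X_i$ are pairwise orthogonal and have length $|X_i|$. So some $U\in O(\fv)$ carries the first system to the second. Then $[X_2,UX']=[X_1,X']$ for all $X'\in\fv$, and \eqref{eq:law} gives $x_2\cdot Uy=U(x_1y)$ for all $y\in NA$. For $f\in\cE^{\fv}(NA)$ it follows that
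$$(f*\mu)(x_2)=\langle\mu,\,y\mapsto f(x_2\cdot Uy)\rangle=\langle\mu,\,y\mapsto f(x_1y)\rangle=(f*\mu)(x_1).$$
Thus $c_\mu\pi=\pi c_\mu\pi$. Both $\pi$ and $c_\mu$ are symmetric, so transposition gives $\pi c_\mu=\pi c_\mu\pi$.
\end{proof}

\subsection{Radial Fourier analysis}
Let $\Delta$ be the Laplace--Beltrami operator and put $L=-\Delta-Q^2/4$. This operator is symmetric and left-invariant, and it commutes with $R$. The spherical function $\varphi_\lambda$, $\lambda\in\CC$, is the radial solution of $L\varphi_\lambda=\lambda^2\varphi_\lambda$ with $\varphi_\lambda(e)=1$. The spherical transform of $\sigma\in\cE'(NA)^\#$ is $\widetilde\sigma(\lambda)=\langle\sigma,\varphi_\lambda\rangle$. For a polynomial $p$ and $T\in\cE'(NA)$ we thus have
\begin{equation}\label{eq:L}
p(L)(T*\sigma)=T*p(L)\sigma,\qquad \widetilde{p(L)\sigma}(\lambda)=p(\lambda^2)\,\widetilde\sigma(\lambda).
\end{equation}

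Let $\cH$ be the algebra of even entire functions of exponential type with at most polynomial growth on $\R$. We use four known facts, in which $\sigma\in\cE'(NA)^\#$.

\begin{itemize}
\item[(F1)] $R(f*\sigma)=(Rf)*\sigma$ for $f\in\cE(NA)$ \cite[Proposition 2.10]{PS15}.

\item[(F2)] The spherical transform is an isomorphism of the convolution algebra $\cE'(NA)^\#$ onto $\cH$ \cite[Theorem 3.12]{PS15}.

\item[(F3)] The dual Abel transform $\cA^*u=R\bigl(a^{Q/2}u(\log a)\bigr)$ is an isomorphism of $\cE(\R)_\ev$ onto $\cE(NA)^\#$, and it sends $\cos(\lambda\,\cdot)$ to $\varphi_\lambda$. Its transpose is the Abel transform $\cA:\cE'(NA)^\#\to\cE'(\R)_\ev$, and
$$\cF(\cA\sigma)=\widetilde\sigma,\qquad (\cA^*u)*\sigma=\cA^*(u*\cA\sigma).$$
In particular, $\cA$ preserves convolutions, by (F2). For $\psi\in\cD(NA)^\#$ one has $\cA\psi(t)=e^{-Qt/2}\int\psi(X,Z,e^t)\,dX\,dZ$, so $\cA$ maps $\cD(NA)^\#$ continuously into $\cD(\R)$. See \cite[Section 3]{PS15}.

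\item[(F4)] For $\psi\in\cD(NA)^\#$, the inversion formula at the identity reads $\psi(e)=\int_\R\widetilde\psi(\lambda)\,\omega(\lambda)\,d\lambda$. Here $\omega$ is the suitably normalized Plancherel density, which has polynomial growth \cite[Section 2]{ADY96}.
\end{itemize}

\section{A support theorem}\label{sec:supp}

This section is devoted to the following result, in which slow decrease plays no part.

\begin{theorem}\label{thm:supp}
Let $K\subset NA$ be a closed ball, $T\in\cE'(NA)$ and $0\neq\mu\in\cE'(NA)^\#$. If $\supp(T*\mu)\subset K$, then $\supp T\subset K$.
\end{theorem}

We first isolate the argument on entire functions.

\begin{lemma}\label{lem:zeros}
Let $\cJ\subset\cH$ contain a nonzero function and have the following properties.
\begin{itemize}
\item[(a)] If $h\in\cJ$, $g\in\cH$ and $p(\lambda^2)g(\lambda)=q(\lambda^2)h(\lambda)$ for some nonzero polynomials $p,q$, then $g\in\cJ$.
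\item[(b)] If a sequence in $\cJ$ is bounded on $\R$ by a fixed polynomial and converges pointwise on $\R$ to $h\in\cH$, then $h\in\cJ$.
\end{itemize}
Then $1\in\cJ$.
\end{lemma}

\begin{proof}
Take $0\ne h\in\cJ$. If $h$ is a polynomial, then (a) applies with $g=1$, so suppose that it is not. As a function of $\lambda^2$, $h$ is entire of order at most $1/2$, and Hadamard's theorem gives
$$h(\lambda)=c\,\lambda^{2\ell}\prod_{j\ge1}\Bigl(1-\frac{\lambda^2}{w_j}\Bigr),\qquad 0<|w_1|\le|w_2|\le\cdots.$$
By Jensen's formula $h$ has $O(r)$ zeros in $|\lambda|\le r$ as $r\to\infty$, so $|w_j|\ge(\varepsilon j)^2$ for some $\varepsilon>0$. For integers $\nu\ge0$, put
$$h_\nu(\lambda)=\prod_{j\le\nu}\Bigl(1-\frac{\lambda^2}{|w_j|}\Bigr)\prod_{j>\nu}\Bigl(1-\frac{\lambda^2}{w_j}\Bigr),\qquad
g_\nu(\lambda)=\prod_{j>\nu}\Bigl(1-\frac{\lambda^2}{|w_j|}\Bigr).$$
These even entire functions are bounded by $\prod_j\bigl(1+|\lambda|^2/(\varepsilon j)^2\bigr)\le e^{\pi|\lambda|/\varepsilon}$. Moreover, $h_\nu\to g_0$ and $g_\nu\to1$ pointwise as $\nu\to\infty$.

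Let $\lambda$ be real. Since $\bigl||w_j|-\lambda^2\bigr|\le|w_j-\lambda^2|$, we have
$$|h_\nu(\lambda)|\le|h_0(\lambda)|\qquad\text{and}\qquad|g_0(\lambda)|\le|h_0(\lambda)|.$$
If $\lambda^2\le2|w_{\nu+1}|$, every factor of $g_\nu(\lambda)$ has modulus at most $1$. Otherwise, each of the first $\nu$ factors of $g_0(\lambda)$ has modulus at least $1$. In both cases
$$|g_\nu(\lambda)|\le\max\{1,|g_0(\lambda)|\}.$$
As $h_0=h/(c\lambda^{2\ell})$ has polynomial growth on $\R$, all the $h_\nu$ and $g_\nu$ are bounded on $\R$ by a single polynomial. In particular, they belong to $\cH$.

The quotients $h_\nu/h$ and $g_\nu/g_0$ are rational functions of $\lambda^2$. Therefore $h_\nu\in\cJ$ by (a), then $g_0\in\cJ$ by (b), then $g_\nu\in\cJ$ by (a), and finally $1\in\cJ$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
Consider the set
$$\cJ=\{\widetilde\sigma:\ \sigma\in\cE'(NA)^\#,\ \supp(T*\sigma)\subset K\}.$$
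It contains $\widetilde\mu\neq0$, and by (F2) the theorem asserts that it contains $\widetilde{\delta_e}=1$. We check the two hypotheses of Lemma \ref{lem:zeros}.

(a) By (F2), write $h=\widetilde\sigma$ and $g=\widetilde\tau$ with $\sigma,\tau\in\cE'(NA)^\#$. By \eqref{eq:L} we have $p(L)\tau=q(L)\sigma$, and so
$$p(L)(T*\tau)=q(L)(T*\sigma)=0\quad\text{on } NA\setminus K.$$
The operator $p(L)$ is elliptic with real analytic coefficients. Hence $T*\tau$ is real analytic on the connected set $NA\setminus K$ \cite[Theorem 8.6.1]{Hor90}. It vanishes outside a compact set, and therefore on all of $NA\setminus K$. Thus $g\in\cJ$.

(b) Let $\widetilde{\sigma_\nu}\in\cJ$ converge to $\widetilde\sigma\in\cH$ in the stated sense. For $\psi\in\cD(NA)$, we get from \eqref{eq:conv}, (F2) and (F4) that
$$\langle\sigma_\nu,\psi\rangle=(R\psi*\sigma_\nu)(e)=\int_\R\widetilde{\sigma_\nu}(\lambda)\,\widetilde{R\psi}(\lambda)\,\omega(\lambda)\,d\lambda,$$
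and likewise for $\sigma$. Since $\widetilde{R\psi}=\cF(\cA R\psi)$ decreases rapidly on $\R$, dominated convergence shows that $\sigma_\nu\to\sigma$ in $\cD'(NA)$. As $T$ has compact support, $T*\sigma_\nu\to T*\sigma$ in $\cD'(NA)$. Hence $\supp(T*\sigma)\subset K$.
\end{proof}

\section{From slow decrease to surjectivity}\label{sec:suff}

In this section $\mu\in\cE'(NA)^\#$ and $\widetilde\mu$ is slowly decreasing; in particular, $\mu\ne0$. We begin with compactly supported right-hand sides.

\begin{lemma}\label{lem:fund}
For every $g\in\cD(NA)$ there is $f\in\cE(NA)$ with $f*\mu=g$.
\end{lemma}

\begin{proof}
Define $W\in\cD'(\R)$ by $\langle W,u\rangle=\int_\R\cF u(\lambda)\,\omega(\lambda)\,d\lambda$. Since $\cF(\cA\mu)=\widetilde\mu$, Theorem \ref{thm:Ehr} provides $V\in\cD'(\R)$ with $V*\cA\mu=W$. The formula $\langle E,\psi\rangle=\langle V,\cA R\psi\rangle$, $\psi\in\cD(NA)$, defines a radial distribution $E$ on $NA$. Using \eqref{eq:conv}, (F1), (F3), the evenness of $\cA\mu$, and (F4), we find
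$$\langle E*\mu,\psi\rangle=\langle V,\cA R(\psi*\mu)\rangle=\langle V,(\cA R\psi)*\cA\mu\rangle=\langle W,\cA R\psi\rangle=\psi(e).$$
So $E*\mu=\delta_e$, and we may take $f=g*E$.
\end{proof}

To pass to arbitrary right-hand sides we use the standard surjectivity criterion for a continuous linear map $\Phi:F_1\to F_2$ between Fr\'echet spaces \cite[26.1]{MV97}: \emph{$\Phi$ is onto if every set $\cB\subset F_2'$ whose image under the transpose of $\Phi$ is equicontinuous is pointwise bounded.} (Take for $\cB$ the polar of $\Phi(\Omega)$, where $\Omega$ is an absolutely convex neighborhood of $0$. By the Banach--Steinhaus and bipolar theorems, the closure of $\Phi(\Omega)$ is a neighborhood of $0$, and one concludes as in the proof of the open mapping theorem.)

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm (i)$\Rightarrow$(ii)$\Rightarrow$(iii)}]
By \eqref{eq:conv}, the transpose of $c_\mu$ on $\cE(NA)$ is $T\mapsto T*\mu$. Let $\cB\subset\cE'(NA)$ be such that $\cB*\mu$ is equicontinuous. Then all the distributions $T*\mu$, $T\in\cB$, are supported in one closed ball $K$. By Theorem \ref{thm:supp}, so are all $T\in\cB$. Given $g\in\cE(NA)$, multiply it by a cutoff function and apply Lemma \ref{lem:fund} to obtain $f\in\cE(NA)$ with $f*\mu=g$ near $K$. Then
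$$\sup_{T\in\cB}|\langle T,g\rangle|=\sup_{T\in\cB}|\langle T,f*\mu\rangle|=\sup_{T\in\cB}|\langle T*\mu,f\rangle|<\infty.$$
Thus $\cB$ is pointwise bounded, and (ii) follows.

Now assume (ii), let $g\in\cE^{\fv}(NA)$, and choose $f\in\cE(NA)$ with $f*\mu=g$. By Lemma \ref{lem:pi}, $c_\mu$ preserves $\cE^{\fv}(NA)$ and $(\pi f)*\mu=\pi g=g$. This proves (iii).
\end{proof}

\section{From surjectivity to slow decrease}\label{sec:nec}

We reduce to even functions on the line in the same way as \cite{GWK21,Pap24}. At that point \cite{Pap24} appeals to a version of Ehrenpreis's theorem for even functions \cite[Theorem 4.1]{GWK21}. In one variable, a differentiation takes its place.

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm (iii)$\Rightarrow$(i)}]
Every $g\in\cE(NA)^\#$ is $\fv$-radial, so $g=f*\mu$ for some smooth $f$. By (F1), also $g=(Rf)*\mu$. Hence $c_\mu$ is surjective on $\cE(NA)^\#$, and by (F3) convolution with $\cA\mu$ is surjective on $\cE(\R)_\ev$.

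If $v\in\cE(\R)$ is odd, then its primitive $t\mapsto\int_0^tv$ is even. The primitive therefore equals $u*\cA\mu$ for some $u\in\cE(\R)$, and $v=u'*\cA\mu$. Consequently $\cE(\R)*\cA\mu=\cE(\R)$. By Theorem \ref{thm:Ehr}, $\widetilde\mu=\cF(\cA\mu)$ is slowly decreasing.
\end{proof}

\section{Mean value operators}\label{sec:mean}

For $t>0$, let $B_t$ be the ball of radius $t$ about $e$, and let $\sigma_t$ be the normalized surface measure on $\partial B_t$. Then $\mathcal{M}_tf(x)=(f*\sigma_t)(x)$ is the mean of $f$ over the sphere of radius $t$ about $x$, and $\widetilde{\sigma_t}(\lambda)=\varphi_\lambda(t)$, where $\varphi_\lambda$ is viewed as a function of the radius. In \cite{Pap24}, the slow decrease of this function is derived from Koornwinder's integral formula and Bessel asymptotics, and $\mathcal{M}_t$ is shown to be surjective on $\cE^{\fv}(NA)$. Theorem \ref{thm:main} removes the restriction to $\fv$-radial functions. The slow decrease itself follows from a quantitative form of the usual proof that Dirichlet eigenvalues are real.

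\begin{proposition}
For every $t>0$, the operator $\mathcal{M}_t$ is surjective on $\cE(NA)$ and on $\cE^{\fv}(NA)$.
\end{proposition}

\begin{proof}
Let $\zeta=\xi+i$ with $\xi\in\R$ and $|\xi|\ge1$. The positive constants below depend only on $t$ and on the group. Differentiating the formula $\varphi_\zeta=R\bigl(a^{Q/2}\cos(\zeta\log a)\bigr)$ of (F3) in the radial direction gives $|\varphi_\zeta'(r)|\le C_1|\xi|$ for $0\le r\le t$, and we may assume $C_1\ge1/t$. Since $\varphi_\zeta(0)=1$, we get $|\varphi_\zeta(r)|\ge1/2$ for $r\le(2C_1|\xi|)^{-1}$. Hence $\int_{B_t}|\varphi_\zeta|^2\ge c_2|\xi|^{-n}$. By Green's formula,
$$\int_{B_t}|\nabla\varphi_\zeta|^2-\Bigl(\zeta^2+\frac{Q^2}{4}\Bigr)\int_{B_t}|\varphi_\zeta|^2=\operatorname{vol}(\partial B_t)\,\varphi_\zeta'(t)\,\overline{\varphi_\zeta(t)}.$$
Taking imaginary parts, we obtain
$$2|\xi|\cdot c_2|\xi|^{-n}\le\operatorname{vol}(\partial B_t)\,C_1|\xi|\,|\varphi_\zeta(t)|,$$
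that is, $|\varphi_{\xi+i}(t)|\ge c_3|\xi|^{-n}$.

With $A=5$, the disc in Definition \ref{def:slow} contains $\xi+i$ when $|\xi|\ge1$, and it contains $1+i$ when $|\xi|<1$. So $\widetilde{\sigma_t}$ is slowly decreasing, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
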